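\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}
\newcommand{\D}{\Delta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pbar}{\overline{\varphi}}

\begin{document}
\title{A short proof of overfullness for edge-critical graphs\\
with small minimum core degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with $n$ vertices and maximum degree $\D$. Its
\emph{core} $G_\D$ is the subgraph induced by the vertices of degree $\D$, and
$G$ is \emph{overfull} if it has more than $\D\lfloor n/2\rfloor$ edges. Cao,
Chen, Jing and Shan proved that a $\D$-critical graph with $\delta(G_\D)\le k$
and $\D\ge \frac23n+\frac{3k}{2}$ is overfull. We give a short proof that
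assumes only Vizing's fan lemma and adjacency lemma. It applies to every $n$,
and needs only $\D\ge \frac23n+\frac{4k}{3}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and our notation is mostly that
of~\cite{SSTF}. Let $G$ be a graph of order $n$, maximum degree $\D$ and minimum
degree $\delta(G)$. We write $\CC^t(G)$ for the set of proper edge-colorings of
$G$ from a fixed set of $t$ colors. The least $t$ for which such a coloring
exists is the \emph{chromatic index} $\chi'(G)$. By the theorem of
Vizing~\cite{V64} and Gupta~\cite{Gupta}, it equals $\D$ or $\D+1$, and $G$ is
accordingly of \emph{class 1} or \emph{class 2}.

A class 2 graph is \emph{$\D$-critical} if all its proper subgraphs are
$\D$-edge-colorable. A graph with more than $\D\lfloor n/2\rfloor$ edges is
\emph{overfull}; it is of class 2 because $\D$ matchings cannot cover its edges.
The Overfull Conjecture of Chetwynd and Hilton~\cite{CH} predicts that every
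$\D$-critical graph with $\D>n/3$ is overfull. For sufficiently large $n$, it
was proved by Chen, McDonald and Shan~\cite{CMS} when $\D\ge(1+\varepsilon)n/2$,
and then in its whole degree range by Chen, Folz and Shan~\cite{CFS}. Those
proofs are long, and they do not cover all orders.

Results for all orders are known under conditions on the \emph{core} $G_\D$, the
subgraph induced by the vertices of degree $\D$. Settling a conjecture of Hilton
and Zhao, Cao, Chen, Jing and Shan~\cite{HZ} showed that a connected class 2
graph with $\D\ge4$ and $\D(G_\D)\le2$ is overfull. Cao, Chen and
Shan~\cite{CCS} reached the same conclusion for $\D$-critical graphs with
$\delta(G_\D)\le2$ and $\D>n/2+1$. Cao, Chen, Jing and Shan~\cite{CCJS} then
reached it for $\D$-critical graphs with $\delta(G_\D)\le k$ and
$\D\ge\frac23n+\frac{3k}{2}$, for any $k\ge2$. We give a short proof of this
last theorem, in a slightly stronger form.

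\begin{THM}\label{main}
Let $k\ge2$ be an integer. Every $\D$-critical graph $G$ of order $n$ with
$\delta(G_\D)\le k$ and $\D\ge\frac23n+\frac{4k}{3}$ is overfull.
\end{THM}

The proof in~\cite{CCJS} enlarges a maximum multi-fan to an extended multi-fan
and establishes its linkage properties. It sorts the linear sequences outside
the fan into four types, and then treats three cases, each with several
subcases. We replace this apparatus by one longest linear sequence and one basic
operation, which transposes two missing colors at all but two vertices. The
effect of a series of such operations is found by multiplying transpositions,
so there is no need to distinguish cases according to where Kempe chains end.

Several ideas are taken from~\cite{CCJS}: stopping colors and the counting
argument against them, the use of an extremal fan to control the neighbors of a
vertex that misses a stopping color, and the passage through that color when
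another stopping color is swapped. Section~\ref{sec:main} also follows the
corresponding step there. Describing fans by an auxiliary digraph is a known
device (see Kostochka~\cite{Kos}), as is swapping two colors everywhere outside
a fixed subgraph (see the treatment of Tashkinov trees in~\cite{SSTF}).

\section{Preliminaries}

We first fix notation, and then state two classical lemmas and our key lemma.

\subsection{Basic notation and terminology}

Let $G$ be $\D$-critical, $e\in E(G)$ and $\varphi\in\CC^\D(G-e)$. Degrees
$d(v)$ and neighborhoods $N(v)$ refer to $G$, and $N_{<\D}(v)$ consists of the
neighbors of $v$ of degree less than $\D$. A vertex $v$ \emph{misses} a color if
no edge at $v$ has that color, and $\pbar(v)$ is the set of colors that $v$
misses. A vertex set is \emph{elementary} if no two of its vertices miss a
common color.

For distinct colors $\alpha,\beta$, consider the spanning subgraph formed by the
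edges colored $\alpha$ or $\beta$. Its component containing $v$ is the
\emph{chain} $C_v(\alpha,\beta)$. If $v$ misses $\alpha$ or $\beta$, this chain
is a path, possibly trivial, with $v$ as an end. \emph{Swapping outside}
$C_v(\alpha,\beta)$ means interchanging $\alpha$ and $\beta$ on all edges not in
this chain. The result is again a proper coloring. When the chain is a path,
this operation leaves the missing colors of its ends unchanged, and transposes
$\alpha$ and $\beta$ in the set of missing colors of every other vertex. (An
inner vertex of the path misses neither color.)

\subsection{Linear sequences and the key lemma}

Let $\varphi\in\CC^\D(G-rs_0)$. A \emph{linear sequence} at $r$ is a sequence
$(s_0,\dots,s_p)$ of distinct neighbors of $r$, with $p\ge0$, such that
$\varphi(rs_i)\in\pbar(s_{i-1})$ for $1\le i\le p$. We use two results of
Vizing~\cite{V64,V65}. The first is a special case
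of~\cite[Theorem~2.1]{SSTF}.

\begin{LEM}[Fan lemma]\label{fan}
If $G$ is $\D$-critical, $\varphi\in\CC^\D(G-rs_0)$ and $(s_0,\dots,s_p)$ is a
linear sequence at $r$, then $\{r,s_0,\dots,s_p\}$ is elementary.
\end{LEM}

\begin{LEM}[Adjacency lemma]\label{val}
If $xy$ is an edge of a $\D$-critical graph, then $y$ has at least $\D-d(x)+1$
neighbors of degree $\D$.
\end{LEM}

The key lemma is proved in Section~\ref{sec:key}. Note that it places no
maximality condition on the coloring.

\begin{LEM}\label{key}
Let $G$ be a $\D$-critical graph of order $n$, let $r$ be a vertex of degree
$\D$ with exactly $k$ neighbors of degree $\D$, and let $W=N_{<\D}(r)$. If
$3\D\ge2n+4k$, then $W\cup\{r\}$ is elementary for every $s\in W$ and every
$\varphi\in\CC^\D(G-rs)$.
\end{LEM}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}
Decreasing $k$ preserves the bound on $\D$, so assume $k=\delta(G_\D)$. Let $r$
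be a vertex of degree $k$ in $G_\D$ and let $W=N_{<\D}(r)$, so that
$|W|=\D-k>0$. Take $s\in W$ and $\varphi\in\CC^\D(G-rs)$, and let $1$ be the
color missing at $r$.

Suppose that $V(G)$ is not elementary. We may assume that some vertex $x\ne r$
misses $1$: if two vertices miss $\alpha\ne1$, then one of them misses $1$ after
swapping outside $C_r(1,\alpha)$. As $G$ is critical, $x$ has a neighbor. At most
$n-|W|$ vertices have degree $\D$, so Lemma~\ref{val} gives
$\D-d(x)+1\le n-|W|$. Hence
\[
|N(x)\cap W|\ge d(x)+|W|-n\ge 3\D-2n-2k+1>k.
\]
Each vertex of $W$ misses a color and $W$ is elementary by Lemma~\ref{key}, so
all but at most $k$ colors are missing somewhere in $W$. Thus there are
$u\in N(x)\cap W$ and $w\in W\setminus\{u\}$ such that $w$ misses
$\tau=\varphi(xu)$.

Take $\gamma\in\pbar(u)$. Then $\tau\notin\{1,\gamma\}$, and $\gamma\ne1$ by
Lemma~\ref{key}. Swap outside $C_r(1,\gamma)$. By Lemma~\ref{key}, $u$ cannot
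miss $1$ afterwards, so $u$ is the other end of this chain. Therefore $u$ and $x$
now both miss $\gamma$. After recoloring $xu$ with $\gamma$, both $u$ and $w$
miss $\tau$, contrary to Lemma~\ref{key}.

So $V(G)$ is elementary. The number of vertices missing any given color has the
parity of $n$. Since only $r$ misses $1$, the order $n$ is odd, and every color
is missing at exactly one vertex. Thus $|E(G)|=\D(n-1)/2+1$, and $G$ is
overfull.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec:key}

Suppose that the lemma fails. Choose $s\in W$, a coloring
$\varphi_0\in\CC^\D(G-rs)$ under which $W\cup\{r\}$ is not elementary, and a
linear sequence $P=(s_0,\dots,s_p)$ at $r$ with $s_0=s$ and all vertices in $W$,
so that $p$ is maximum over all such choices.

Let $K$ be the set of the $k$ colors on the edges from $r$ to vertices of degree
$\D$; these are the \emph{stopping colors}. We rename the other colors. The
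color missing at $r$ is called $1$, and for $v\in W\setminus\{s\}$ \emph{the
color of $rv$ is called $v$}. From now on, a \emph{coloring} is a member of
$\CC^\D(G-rs)$ in which $r$ misses $1$ and $rv$ has color $v$ for all
$v\in W\setminus\{s\}$.

Each coloring defines a digraph on $W\cup K\cup\{1\}$, with an arc $v\to\alpha$
whenever $v\in W$ misses $\alpha$. Its sinks are exactly the elements of
$K\cup\{1\}$, and no arc enters $s$. We say that $a$ \emph{reaches} $b$ if there
is a directed path, possibly trivial, from $a$ to $b$. The directed paths in $W$
starting at $s$ are precisely the linear sequences in $W$. So by
Lemma~\ref{fan},
\begin{equation}\label{star}
\text{$s$ does not reach $1$ under any coloring.}
\end{equation}

\begin{CLA}\label{max}
Under a coloring for which $P$ is a directed path and $W\cup\{r\}$ is not
elementary, every color missing at $s$ lies in $K\cup\{s_1\}$ (in $K$, if $p=0$).
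\end{CLA}

\begin{proof}
Suppose that $s$ misses some other color $v$. By Lemma~\ref{fan}, $v$ is none of
$1,s_2,\dots,s_p$, so $v\in W\setminus V(P)$. Uncolor $rv$ and give its color to
$rs$. This color is now missing at $v$ instead of $s$, and no other missing color
changes. Hence $W\cup\{r\}$ is still not elementary, and $(v,s_0,\dots,s_p)$ is
a linear sequence, contrary to the choice of $p$.
\end{proof}

Since $s$ misses at least two colors, it misses some $\beta\in K$ under
$\varphi_0$. Fix $\beta$, and put
\[
A=\{u\in W\cap N(s):\varphi_0(su)\notin K\}.
\]
A coloring is \emph{admissible} if $s$ misses $\beta$ and no edge from $s$ to $A$
has a color in $K$. In particular, $\varphi_0$ is admissible. The next claim
provides our basic operation.

\begin{CLA}\label{switch}
For every admissible coloring and every color $\alpha\ne1$, there is an
operation, the \emph{$\alpha$-switch}, that yields an admissible coloring,
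recolors only edges colored $1$, $\alpha$ or $\beta$, and has the following
properties.
\begin{enumerate}[(a)]
\item It leaves unchanged the missing colors of $r$ and of one further
\emph{exceptional vertex} $z$. It transposes $1$ and $\alpha$ in the set of
missing colors of every other vertex.
\item If $\alpha=\beta$, then $z=s$. If $\alpha\in W$ and $\alpha\to1$, then
$z=\alpha$.
\item It preserves every directed path starting at $s$.
\end{enumerate}
\end{CLA}

\begin{proof}
If $\alpha\in W$ or $\alpha=\beta$, swap outside $C_r(1,\alpha)$, and let $z$ be
the other end of this chain. Then (a) holds. For $\alpha\in W$, no edge gains or
loses a stopping color, so the result is admissible; and if $\alpha\to1$, the
chain is the single edge $r\alpha$. For $\alpha=\beta$, we have $z=s$, since
otherwise $s$ would now miss $1$. So no edge at $s$ changes color, and the result
is again admissible.

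If $\alpha\in K\setminus\{\beta\}$, perform a $\beta$-switch, swap outside
$C_s(\alpha,\beta)$, and perform another $\beta$-switch. The middle step involves
only stopping colors and changes no edge at $s$, so it preserves admissibility.
Let $z$ be the other end of its chain, with $z=s$ if the chain is trivial. Then
$z\ne r$, as $r$ misses neither $\alpha$ nor $\beta$. Outside $\{r,s,z\}$ the
missing colors are permuted by
$(1\,\beta)(\alpha\,\beta)(1\,\beta)=(1\,\alpha)$, and at $r,s,z$ they end up
unchanged. If $z\ne s$, then $s$ misses neither $1$ nor $\alpha$. Thus (a) holds.

Finally, a directed path starting at $s$ avoids $1$ by~\eqref{star}. By (a), it
can be destroyed only if its arc entering $\alpha$ is redirected to $1$. Then $s$
would reach $1$, so (c) holds.
\end{proof}

For $u\in A$, let $P_u$ be the part of $P$ from $s$ to $u$ if $u\in V(P)$, and
let $P_u=P$ otherwise. We call $u$ \emph{anchored} under an admissible coloring
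if $P_u$ is a directed path. Switches keep anchored vertices anchored, by
Claim~\ref{switch}(c).

\begin{CLA}\label{anchor}
An anchored vertex $u$ reaches neither $1$ nor $\beta$.
\end{CLA}

\begin{proof}
A directed path from $u$ to $\beta$ avoids $s$, so a $\beta$-switch turns it into
a directed path from $u$ to $1$. If a directed path from $u$ ends with
$w\to v\to1$, the $v$-switch turns it into a shorter one ending with $w\to1$. So
if the claim fails, we may assume that $u\to1$.

Then $u\notin V(P)$ by~\eqref{star}, so all of $P$ is a directed path. After a
$\beta$-switch, both $s$ and $u$ miss $\beta$. The color $\eta$ of $su$ is not in
$K$, by admissibility, and it is not $s_1$, which $s$ misses. Recolor $su$ with
$\beta$. Now $s$ and $u$ both miss $\eta$, and $P$ is still a directed path. This
contradicts Claim~\ref{max}.
\end{proof}

Under $\varphi_0$, either a vertex of $W$ misses $1$, or two vertices of $W$ miss
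some $\alpha\ne1$, and then one of them misses $1$ after the $\alpha$-switch. We
may therefore fix an admissible coloring $\varphi$ and a vertex $x\in W$ such
that $P$ is a directed path and $x\to1$. By~\eqref{star}, $x\notin V(P)$. We show
next that the color of an edge $xu$ can be traded for a color missing at $u$.

\begin{CLA}\label{exchange}
Consider any admissible coloring with $x\to1$, and let $u$ be an anchored
neighbor of $x$ such that $xu$ has a color $\tau\ne\beta$.
\begin{enumerate}[(a)]
\item Let $\gamma$ be missing at $u$. Then the colors $1,\beta,x,\gamma,\tau$ are
distinct. By recoloring only edges colored $1$, $\beta$, $\gamma$ or $\tau$, we
can obtain an admissible coloring in which $x\to1$, $u$ is anchored, $xu$ has
color $\gamma$, $u$ misses $\tau$ in place of $\gamma$, and the missing colors of
every vertex of $W\setminus\{u,x\}$ have been permuted by
$1\mapsto\gamma\mapsto\tau\mapsto1$. We call this an \emph{exchange} at $u$.
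\item The color $\tau$ reaches neither $1$ nor $\beta$.
\end{enumerate}
\end{CLA}

\begin{proof}
(a) Claim~\ref{anchor} gives $\gamma\notin\{1,\beta,x\}$. Also
$\tau\notin\{1,x,\gamma\}$, since $x$ misses $1$, the edge $rx$ has color $x$,
and $u$ misses $\gamma$. Perform the $\gamma$-switch. By Claim~\ref{anchor}, $u$
cannot miss $1$ afterwards, so $u$ is the exceptional vertex, and both $u$ and
$x$ now miss $\gamma$. Recolor $xu$ with $\gamma$, so that both miss $\tau$. The
coloring is admissible, and $u$ is anchored because no arc of $P_u$ leaves $u$ or
$x$. Now perform the $\tau$-switch, whose exceptional vertex is $u$ for the same
reason as before. The result is as described.

(b) Otherwise, take a shortest directed path $Z$ from $\tau$ to $\{1,\beta,x\}$.
If $Z$ ends at $1$, the $x$-switch redirects its last arc to $x$ and preserves
the hypotheses of the claim. So assume that $Z$ ends at $\beta$ or $x$. Let
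$\gamma$ be missing at $u$. Every vertex of $Z$ reaches $\beta$ or $1$, so $Z$
avoids $u$ and $\gamma$ by Claim~\ref{anchor}. Thus no arc of $Z$ leaves $u$ or
$x$, and none enters $1$, $\gamma$ or $\tau$. The exchange in (a) therefore
preserves $Z$. Afterwards $u\to\tau$ and $x\to1$, so $u$ reaches $\beta$ or $1$,
contrary to Claim~\ref{anchor}.
\end{proof}

We return to $\varphi$, under which every vertex of $A$ is anchored. Put
\[
U=\{u\in A\cap N(x):\varphi(xu)\ne\beta\}
\quad\text{and}\quad
S=\{\varphi(xu):u\in U\}.
\]
The set $U$ is the intersection of three subsets of $V(G)\setminus\{r\}$. The
first is $W$, of size $\D-k$. The second consists of the neighbors $u$ of $s$
with $\varphi_0(su)\notin K$, and has size at least $\D-k-1$ by Claim~\ref{max}.
The third consists of the neighbors $u$ of $x$ with $\varphi(xu)\ne\beta$, and
has size at least $d(x)-2\ge\D-k-1$ by Lemma~\ref{val} applied to $xr$. Hence
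\[
|S|=|U|\ge3(\D-k)-2-2(n-1)=3\D-2n-3k\ge k.
\]

Let $T\supseteq S$ be the set of colors reached by members of $S$. By
Claim~\ref{exchange}(b), $T$ contains none of $1,\beta,x$. In particular it
contains at most $k-1$ sinks. Every arc with tail in $T$ has its head in $T$, so
there are at least $|T|-k+1>|T\setminus S|$ arcs within $T$. Consequently one of
the following two cases occurs. In each we modify $\varphi$.

\medskip\noindent
\textbf{Case 1.} Two arcs within $T$ enter the same color $\alpha\notin S$.

\smallskip
Perform a $\beta$-switch, an $\alpha$-switch and a $\beta$-switch. The net effect
on the missing colors of the vertices of $W\setminus\{s\}$ is the transposition
$(\alpha\,\beta)$, except at one vertex at most, where nothing changes. So at
least one of the two arcs is redirected to $\beta$. We still have $x\to1$, and
$P$ survives by Claim~\ref{switch}(c). The edges from $x$ to $U$ keep their
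colors, since $1,\alpha,\beta\notin S$.

\medskip\noindent
\textbf{Case 2.} An arc within $T$ enters a color $\tau=\varphi(xu)$ with
$u\in U$.

\smallskip
Take $\gamma\in\pbar(u)$. Perform the exchange at $u$ that colors $xu$ with
$\gamma$, then the $x$-switch, and then the exchange at $u$ that colors $xu$ with
$\tau$ again. We still have $x\to1$, and $u$ has its original missing colors,
which include neither $\tau$ nor $x$. At the other vertices of $W$, the three
steps act on missing colors by
\[
1\mapsto\gamma\mapsto\gamma\mapsto1,\qquad
\gamma\mapsto\tau\mapsto\tau\mapsto\gamma,\qquad
\tau\mapsto1\mapsto x\mapsto x,\qquad
x\mapsto x\mapsto1\mapsto\tau,
\]
that is, by the transposition $(\tau\,x)$. So every arc within $T$ that entered
$\tau$ is redirected to $x$. The path $P$ survives: it avoids $x$, and if it
contained $\tau$, then $s$ would now reach $x$ and hence $1$. Every edge from $x$
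to $U$ has its original color, except possibly one that was colored $\gamma$.

\medskip
In both cases the new coloring is admissible, $x\to1$, and every vertex of $A$ is
anchored. Each color of $S$ is still on an edge from $x$ to $U$, or else is the
color $\gamma$ missing at $u$ in Case~2. By Claims~\ref{exchange}(b)
and~\ref{anchor}, no color of $S$ reaches $1$ or $\beta$.

On the other hand, every arc within $T$ has either survived or been redirected to
$\beta$ or $x$, and at least one has been redirected. Take a directed walk of
$\varphi$ that starts in $S$ and ends with a redirected arc, and follow it as far
as its first redirected arc. This shows that some color of $S$ now reaches
$\beta$ or $x$, and hence $\beta$ or $1$. This contradiction proves
Lemma~\ref{key}. \qed

\begin{thebibliography}{99}

\bibitem{CCJS} Y.~Cao, G.~Chen, G.~Jing and S.~Shan,
Overfullness of edge-critical graphs with small minimal core degree,
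arXiv:2208.04179, 2022.

\bibitem{HZ} Y.~Cao, G.~Chen, G.~Jing and S.~Shan,
Proof of the Core Conjecture of Hilton and Zhao, arXiv:2004.00734, 2020.

\bibitem{CCS} Y.~Cao, G.~Chen and S.~Shan,
Overfullness of critical class 2 graphs with a small core degree,
arXiv:2008.08135, 2020.

\bibitem{CFS} G.~Chen, F.~Folz and S.~Shan,
Sharp bounds for the Overfull Conjecture in graphs and multigraphs,
arXiv:2611.32763, 2026.

\bibitem{CMS} G.~Chen, J.~McDonald and S.~Shan,
Towards the Overfull Conjecture II, arXiv:2607.02270, 2026.

\bibitem{CH} A.~G. Chetwynd and A.~J.~W. Hilton,
Star multigraphs with three vertices of maximum degree,
\emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 303--317.

\bibitem{Gupta} R.~P. Gupta,
\emph{Studies in the Theory of Graphs}, PhD thesis, Tata Institute of
Fundamental Research, Bombay, 1967.

\bibitem{Kos} A.~V. Kostochka,
A new tool for proving Vizing's Theorem,
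\emph{Discrete Math.} 326 (2014), 1--3.

\bibitem{SSTF} M.~Stiebitz, D.~Scheide, B.~Toft and L.~M. Favrholdt,
\emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture},
Wiley, 2012.

\bibitem{V64} V.~G. Vizing,
On an estimate of the chromatic class of a $p$-graph,
\emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{V65} V.~G. Vizing,
Critical graphs with given chromatic class,
\emph{Diskret. Analiz} 5 (1965), 9--17.

\end{thebibliography}
\end{document}
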